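# Calderón–Zygmund estimates for elliptic equations degenerate in one variable: a sharp condition on the weight, without doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weighted $W^{1,p}$ estimates for $\operatorname{div}(\mu(y)A(x,y)\nabla u)$, where $A$ is measurable in $y$ and has small mean oscillation in $x$. For $p>2$, the only condition on $\mu$ is a one-dimensional $(1,p')$-Poincaré inequality. No doubling is assumed. The condition is necessary among weights satisfying the $(1,2)$-Poincaré inequality, and in particular among $A_2$ weights. Every monotone or unimodal weight is admissible for all $1<p<\infty$, with constants independent of the weight.

## 1. Results

Let $J\subset\mathbb R$ be an open interval. A *weight* is a function $\mu>0$ with $\mu,1/\mu\in L^1_{\rm loc}(J)$. On $\Omega=\mathbb R^n\times J$ put $d\nu=\mu(y)\,dx\,dy$. Let $A(x,y)$ be a real measurable matrix, not necessarily symmetric, with
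$$A\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |A|\le\kappa^{-1}.$$

For $\lambda\ge0$, let $V$ be the space of $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\nabla u,\sqrt\lambda u\in L^2(\nu)$. We study the conormal problem
$$\int(A\nabla u\cdot\nabla\bar\varphi+\lambda u\bar\varphi)\,d\nu=\int(F\cdot\nabla\bar\varphi+\sqrt\lambda f\bar\varphi)\,d\nu\qquad(\varphi\in V).\tag{1}$$
For $F,f\in L^2(\nu)$, the Lax–Milgram lemma gives a unique solution $u\in V$, modulo constants if $\lambda=0$.

Write $A_B(y)$ for the mean of $A(\cdot,y)$ over $B\subset\mathbb R^n$, and set
$$\operatorname{osc}(A;B\times D)=\frac1{\nu(B\times D)}\int_{B\times D}|A-A_B(y)|\,d\nu .$$
Let $\omega(A;R)$ be its supremum over balls $B$ of radius $\rho\le R$ and intervals $D\subset J$ with $|D|=\min(2\rho,|J|)$ and $\mu(D)<\infty$. This is the $L^1$ version of the oscillation used in [MP] for the matrix $\mu A$.

### Previous results

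* Mengesha and Phan [MP, Theorem 1.1] proved a local $W^{1,p}$ estimate for $\mu\in A_2$, *assuming* Lipschitz estimates for the equations with frozen coefficients. Applied to solutions depending only on $y$, that assumption forces the $A_1$ condition on intervals away from the boundary.
* Dong and Phan [DP1] proved the estimate for $\mu\in A_2$ satisfying such an interior $A_1$ condition. In [DP2] they treated $\mu=y^\alpha$ for all $\alpha>-1$, with constants depending on $\alpha$. See [DPS] for quasilinear equations with power weights.
* Kim and Ryu [KR] treated weights with Lipschitz logarithm, for large $\lambda$.
* For $A=\mathrm{Id}$ the problem is closely related to bounds for Riesz transforms. These are known for smooth log-concave weights [B]. Under doubling and Poincaré hypotheses they are related to reverse Hölder inequalities for harmonic functions [AC].

### New results

For $2\le p<\infty$ define
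$$[\mu]_p=\sup_{[a,b]\subset J}\frac1{b-a}\left(\frac1{\mu(a,b)}\int_a^b\Big(\frac{\min\{\mu(a,y),\mu(y,b)\}}{\mu(y)}\Big)^p\mu(y)\,dy\right)^{1/p},\tag{2}$$
where $\mu(a,b)=\int_a^b\mu$. By Lemma 1 below, this is the best constant in the $(1,p')$-Poincaré inequality on intervals.

**Theorem 1.** Let $2<p<\infty$ and $[\mu]_p\le K$. There are $\delta,C>0$, depending only on $n,\kappa,p,K$, with the following property. If $\lambda\ge0$ and $\omega(A;\lambda^{-1/2})\le\delta$, then for all $s\in[p',p]$ and $F,f\in L^2(\nu)\cap L^s(\nu)$ the solution of (1) satisfies
$$\|\nabla u\|_{L^s(\nu)}+\sqrt\lambda\|u\|_{L^s(\nu)}\le C\big(\|F\|_{L^s(\nu)}+\|f\|_{L^s(\nu)}\big).\tag{3}$$

**Corollary.** Suppose $\mu$ is monotone, or nondecreasing and then nonincreasing. Then (3) holds for every $1<s<\infty$, with $\delta$ and $C$ depending only on $n,\kappa,s$.

Indeed, for such weights $\min\{\mu(a,y),\mu(y,b)\}\le(b-a)\mu(y)$, so $[\mu]_p\le1$ for all $p$. The corollary covers $e^{-1/y}$, all log-concave weights, and monotone laminates of arbitrary contrast. It also covers $y^\alpha$ on $(0,\infty)$ for every real $\alpha$, uniformly in $\alpha$.

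**Theorem 2 (sharpness).** Suppose $[\mu]_2<\infty$, as is the case for every $A_2$ weight. Let $p>2$. If (3) holds with $s=p$ for $A=\mathrm{Id}$ and $\lambda=0$, then $[\mu]_p<\infty$.

For these weights the admissible exponents therefore form exactly the interval $(p_*',p_*)$, where $p_*=\sup\{p:[\mu]_p<\infty\}$. The interval is open by Lemma 2.

The next theorem is the local version, in the form given in [MP]. Put $Q_a=B_a\times(0,a)$.

**Theorem 3.** Let $J=(0,2)$ and $p>2$. Suppose that $[\mu]_p\le K$ and that $\mu$ is doubling on $J$ with constant $K$. There is $\delta=\delta(n,\kappa,p,K)>0$ with the following property. Assume $\operatorname{osc}(A;B\times D)\le\delta$ whenever $B\times D\subset Q_2$, $B$ has radius $\rho\le R_0$, and $|D|=2\rho$. Let $u\in W^{1,2}(Q_2,\nu)$ satisfy
$$\int_{Q_2}(A\nabla u-F)\cdot\nabla\varphi\,d\nu=\int_{B_2}f_0(x)\varphi(x,0)\,dx$$
for all $\varphi\in W^{1,2}(Q_2,\nu)$ vanishing near the top and lateral boundary, where $F,f_0/\mu\in L^p(Q_2,\nu)$. Then, for $1\le a<2$,
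$$\|\nabla u\|_{L^p(Q_a,\nu)}\le C\Big(\nu(Q_2)^{\frac1p-\frac12}\|\nabla u\|_{L^2(Q_2,\nu)}+\|F\|_{L^p(Q_2,\nu)}+\|f_0/\mu\|_{L^p(Q_2,\nu)}\Big),$$
where $C=C(n,\kappa,p,K,R_0,a)$.

As in [DP1], the oscillation is tested on a neighbourhood of the smaller cylinder, whereas [MP] uses cylinders centred in it.

For doubling weights, $[\mu]_p<\infty$ is exactly the interior $A_{p'}$ condition (Lemma 1). So Theorem 3 removes the Lipschitz hypothesis of [MP], and it replaces "$A_2$ and interior $A_1$" in [DP1] by "doubling and interior $A_{p'}$". Two examples show the difference.

* The weight $|y-1|^\alpha$, $0<\alpha<1$, is admissible exactly for $p<1+1/\alpha$.
* If $(y_j)$ is dense in $(0,2)$, then $\sigma=\sum_j2^{-j}|y-y_j|^{-1/2}\in A_1$. Hence $\mu=\sigma^{1-p'}\in A_{p'}$ is admissible. For this weight the solution $\int dy/\mu$ is not Lipschitz on any cylinder.

Our results concern scalar elliptic equations; [DP1, DP2] also treat parabolic ones. We do not claim necessity when $[\mu]_2=\infty$.

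### Method and tools

The usual comparison on cylinders relies on doubling, so we localize in the tangential frequency instead. We prove $\ell^2$-valued bounds for the resulting ordinary differential equations, in the spirit of [W]. A compactness inequality and a commutator estimate then handle the dependence of $A$ on $x$. Working with the tangential gradient and the conormal derivative, rather than the full gradient, is an idea of Dong and Kim [DK].

Write $M$ for the uncentred maximal operator, $M_qh=(M|h|^q)^{1/q}$, and $\|(h_k)\|_s=\|(\sum_k|h_k|^2)^{1/2}\|_{L^s}$. We use the following classical facts for $1<s<\infty$; see [Gr].

* **(FS)** The Fefferman–Stein inequality: $\|(M_qh_k)\|_s\lesssim\|(h_k)\|_s$ if $1\le q<\min(2,s)$.
* **(LP)** The Littlewood–Paley inequality and its dual: if $\int\psi=0$ and $|\psi|+|\nabla\psi|\le B(1+|x|)^{-n-1}$, then $\|(2^{kn}\psi(2^k\cdot)*h)_k\|_s\lesssim B\|h\|_s$.

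## 2. The weight

The first lemma is of a known type (cf. [CW, BBK]).

**Lemma 1.** (a) $[\mu]_p$ is the best constant $K$ such that, for all compact intervals $I\subset J$ and absolutely continuous $v$,
$$\inf_c\frac1{\mu(I)}\int_I|v-c|\,d\mu\le K|I|\Big(\frac1{\mu(I)}\int_I|v'|^{p'}d\mu\Big)^{1/p'}.$$

(b) If $\mu$ is doubling on $J$, then $[\mu]_p<\infty$ if and only if $\mu(I)^{p-1}\int_I\mu^{1-p}\lesssim|I|^p$ for all $I$ with $2I\subset J$. This is the interior $A_{p'}$ condition.

*Proof.* (a) Let $y_0$ be the $\mu$-median of $I=[a,b]$. By Fubini's theorem,
$$\int_I|v-v(y_0)|\,d\mu\le\int_I|v'|\min\{\mu(a,y),\mu(y,b)\}\,dy.$$
For monotone $v$ equality holds and $c=v(y_0)$ is optimal. Now use $L^{p}$–$L^{p'}$ duality.

(b) For necessity, apply (2) to $2I$. By doubling, the minimum in (2) is comparable to $\mu(I)$ on $I$. For sufficiency, split $(a,b)$ into Whitney intervals $I$. On each of them the minimum is $\lesssim\mu(I)$, so $I$ contributes $\lesssim|I|^p\mu(I)$ to the integral in (2). Sum over $I$. ∎

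**The mass coordinate.** Let $t=\int_{y_0}^y\mu$, and let $J^*$ be the image of $J$. Put
$$g=\frac{dy}{dt}=\frac1\mu,\qquad \ell(E)=\int_Eg\,dt.$$
Then $d\mu=dt$, $g\in L^2_{\rm loc}(J^*)$, and $\ell$ is length in the $y$ variable. We regard functions of $y$ also as functions of $t$, extended by zero outside $J^*$ when $M$ is applied.

In the rest of this section and in Sections 3 and 6, lengths $|I|$, dilates $cI$ and the operator $M$ refer to $t$. A prime always means $d/dy$.

With $d_I(t)=\operatorname{dist}(t,\partial I)$, the condition $[\mu]_p\le K$ reads
$$\|g\,d_I\|_{L^p(I)}\le K|I|^{1/p}\ell(I)\qquad\text{for all bounded intervals }I\subset J^*.\tag{4}$$

**Lemma 2.** (a) Up to constants, (4) is equivalent to
$$\|g\|_{L^p(I)}\lesssim|I|^{1/p-1}\ell(2I)\qquad\text{whenever }\overline{2I}\subset J^*.\tag{5}$$

Assume now that $[\mu]_p\le K$.

(b) There are $p_1>p$ and $K_1$, depending only on $p,K$, with $[\mu]_{p_1}\le K_1$. Put $q=p_1'<2$.

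(c) If $I\subset J^*$ is compact and $\phi=2d_I/|I|$, then $\|g\phi^2\|_{L^{p_1}(I)}\lesssim|I|^{-1/q}\int_Ig\phi$.

(d) If $I\subset J^*$ is compact, then $\inf_c\|v-c\|_{L^2(I)}\lesssim\ell(I)\|v'\|_{L^2(I)}$.

*Proof.* (a) Applying (4) to $2I$ gives (5). Conversely, let $I'$ be a Whitney interval of $I$. Then (5) gives $\|gd_I\|_{L^p(I')}\lesssim|I'|^{1/p}\ell(I)$, and these bounds sum geometrically.

(b) Inequality (5) is a weak reverse Hölder inequality for $g$ with respect to Lebesgue measure. By Gehring's lemma in the Giaquinta–Modica form [Gi, Ch. V], such an inequality also holds with a larger exponent, depending only on $p$ and the constant. Now use (a).

(c) Take $I=[-m,m]$. Then $\phi^2=2m^{-2}\int_0^m(\sigma-|t|)_+\,d\sigma$. Apply Minkowski's inequality, and then (4) with exponent $p_1$ on each $(-\sigma,\sigma)$. Finally, $\int_0^m\ell((-\sigma,\sigma))\,d\sigma=m\int_I g\phi$.

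(d) Take $I=[0,m]$. By symmetry it suffices to treat the left half. For $z\in L^2(0,m/2)$ put $Z(t)=\int_0^t|z|$. Then
$$\int_0^{m/2}|z|\,|v-v(m/2)|\,dt\le\int_0^{m/2}|v'|\,gZ\,dt.$$
Let $\sigma=2^{-i}m$ with $i\ge1$, and let $I'=(\sigma/2,\sigma)$. On $I'$ we have $Z\le\sigma\inf_{I'}Mz$. Also, (4) with exponent $2$ on $(0,2\sigma)$ gives $\int_{I'}\sigma^2g^2\lesssim|I'|\ell(I)^2$. Summing over $i$ yields $\|gZ\|_{L^2(0,m/2)}\lesssim\ell(I)\|z\|_2$. Duality finishes the proof. ∎

In Sections 3–5 we assume $[\mu]_p\le K$ and fix $p_1,q$ as in Lemma 2. Implicit constants depend only on $n,\kappa,p,K$ and the Lebesgue exponent in use.

## 3. The one-dimensional problem

Let
$$\mathcal A(y)=\begin{pmatrix}a_0&c\\ b&a\end{pmatrix}$$
be real, measurable, bounded and elliptic, with constants controlled by $\kappa$. For $r>0$ put $\mathsf Dv=(iv,rv')$. Given $G=(G_1,G_2)\in L^2(\mu)$, let $v\in W^{1,2}(J,\mu)$ solve
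$$\int(\mathcal A\mathsf Dv-G)\cdot\overline{\mathsf D\varphi}\,d\mu=0\qquad(\varphi\in W^{1,2}(J,\mu)).\tag{6}$$
Define
$$W=(\mathcal A\mathsf Dv-G)_2,\qquad w=\mu W,\qquad TG=\mathsf Dv,\qquad SG=(iv,W).$$

The operators $T$ and $S$ are bounded on $L^2(\mu)$, and $T_{\mathcal A}^*=T_{\mathcal A^{\mathsf T}}$. We have $W=gw$ and
$$rv_t=\frac ga\,(gw+G_2-ibv),\qquad rw_t=-i(\mathcal A\mathsf Dv-G)_1.\tag{7}$$
In particular, $T=B_1S+B_2$ with bounded multiplication operators $B_1,B_2$. Testing (6) with a function equal to $1$ near an endpoint shows that
$$w\to0\quad\text{at each finite endpoint of }J^*.\tag{8}$$

**Lemma 3.** If $G_2=0$, then $|v|\lesssim MG_1$.

*Proof.* We first derive a Kato-type inequality. Let $\varrho=|v|$. Where $\varrho>0$, put $\beta=\operatorname{Re}(w\bar v)/\varrho$. Since $b$ is real, $g\beta=ar\varrho'$.

Write $\mathsf Dv=(v/\varrho)(X+iY)$ with real vectors $X,Y$. Then $X=(0,r\varrho')$ and $Y_1=\varrho$. Let $\kappa_0$ be the ellipticity constant of $\mathcal A$. Since $\mathcal A$ is real, (7) gives
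$$r(\beta\varrho)_t=\operatorname{Re}\big[(\mathcal A\mathsf Dv-G)\cdot\overline{\mathsf Dv}\big]\ge ar^2\varrho'^2+\kappa_0\varrho^2-|G_1|\varrho .$$
As $r\beta\varrho_t=ar^2\varrho'^2$, we obtain $r\beta_t\ge\kappa_0\varrho-|G_1|$.

Suppose $\kappa_0\varrho(t_0)=MG_1(t_0)+2\varepsilon$ with $\varepsilon>0$. After a reflection we may assume $\beta(t_0)\ge0$. Let $(t_0,t_1)$ be the maximal interval on which $\kappa_0\varrho>MG_1(t_0)+\varepsilon$. Integration gives $r\beta(t)\ge\varepsilon(t-t_0)$ there. Hence $\varrho$ increases on this interval, and $t_1$ is the right endpoint of $J^*$.

If $t_1=\infty$, this contradicts $v\in L^2$. If $t_1<\infty$, it contradicts (8), because $|\beta|\le|w|$. ∎

The next lemma controls the flux by $v$ and the data.

**Lemma 4.** There is a partition $\mathcal C_r$ of $J^*$ into intervals with the following property. Put $\gamma=g|I|/r$ on $I\in\mathcal C_r$, and $H=|v|+|G|$. Then, for each $I\in\mathcal C_r$,
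$$\int_I\gamma^{p_1}\lesssim|I|,\qquad |W|\lesssim\gamma\,\inf_IM_qH\quad\text{on }I.\tag{9}$$

*Proof.* Call a dyadic interval $I$ admissible if $3I\subset J^*$ and $\ell(3I)\le r$. Every point of $J^*$ lies in such an interval. For admissible $I$, inequality (4) with exponent $p_1$ on $3I$ gives
$$\int_Ig^{p_1}\lesssim r^{p_1}|I|^{1-p_1}.$$
Since $g>0$, there is no infinite increasing chain of admissible intervals. Let $\mathcal C_r$ consist of the maximal ones. The first bound in (9) follows.

Fix $I\in\mathcal C_r$, and let $\hat I$ be its dyadic parent. Let $I^*$ be the closure of $6\hat I$, and put
$$\Phi=\Big(|I|^{-1}\int_{I^*}H^q\Big)^{1/q}\lesssim\inf_IM_qH.$$
It suffices to prove that $|w(t_0)|\lesssim|I|\Phi/r$ for $t_0\in I$.

Choose a real function $\theta$ with $\theta_t=cg/(ar)$, and put $\tilde v=e^{i\theta}v$ and $\tilde w=e^{i\theta}w$. Then (7) becomes
$$r\tilde w_t=O(H),\qquad r\tilde v_t=a^{-1}g^2\tilde w+O(gH).$$
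Hence $\tilde w=\tilde w(t_0)+O(|I|\Phi/r)$ on $I^*\cap J^*$. If $I^*$ contains an endpoint of $J^*$, we conclude by (8).

Otherwise $I^*\subset J^*$, and maximality gives $\ell(3\hat I)>r$. Let $\phi=2d_{I^*}/|I^*|$ on $I^*$, and let $L=\int_{I^*}g\phi$. Then
$$L\ge r/2,\qquad \int_{I^*}g^2\phi^2\ge L^2/|I^*|.$$
By Lemma 2(c) and Hölder's inequality, $\int_{I^*} g\phi^2H\lesssim L\Phi$. Multiply the equation for $\tilde v$ by $\phi^2$ and integrate by parts. This gives
$$|w(t_0)|\int_{I^*} g^2\phi^2\lesssim(r+L)\Phi+\frac{|I|\Phi}r\int_{I^*} g^2\phi^2 .$$
Therefore $|w(t_0)|\lesssim|I|\Phi\,(rL^{-2}+L^{-1}+r^{-1})\lesssim|I|\Phi/r$. ∎

**Proposition 5.** Let $q<s<p_1$. Let $S_k$ be the operators associated with any $r_k>0$ and any matrices $\mathcal A_k$ as above. Then
$$\|(S_kG_k)\|_s\lesssim\|(G_k)\|_s .$$

*Proof.* By (9) and Hölder's inequality on each interval of $\mathcal C_{r_k}$, for any functions $z_k$,
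$$\int|W_k||z_k|\lesssim\int M_qH_k\;M_qz_k .$$
Since $s,s'>q$, (FS) and duality give
$$\|(W_k)\|_s\lesssim\|(v_k)\|_s+\|(G_k)\|_s.\tag{10}$$

Suppose first that the second component of each $G_k$ vanishes. Then Lemma 3, (FS) and (10) give $\|(T_kG_k)\|_s\lesssim\|(G_k)\|_s$.

Apply this bound to $\mathcal A_k^{\mathsf T}$ with exponent $s'$, and take adjoints. This bounds the first components of $T_kG_k$ for arbitrary data: $\|(v_k)\|_s\lesssim\|(G_k)\|_s$. A second application of (10) completes the proof. ∎

By translation, reflection and dilation, assume until the end of Section 5 that $J$ is $\mathbb R$, $(0,\infty)$ or $(0,1)$. A *cell of level $l$* is a nonempty intersection of $J$ with a dyadic interval of length $2^{-l}$ in the $y$ variable. Let $\mathbb E_l$ denote $\mu$-averaging on these cells. On a cell of infinite measure we set $\mathbb E_l=0$.

The following compactness inequality is what lets us use an oscillation that is small only on average in $y$.

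**Proposition 6.** For every $\varepsilon>0$ there are $j\in\mathbb N$ and $C_\varepsilon$, depending only on $\varepsilon,\kappa,p,K$, such that for $r=2^{-k}$,
$$\|SG\|_2\le\varepsilon\|G\|_2+C_\varepsilon\big\|\mathbb E_{k+j}|G|\big\|_2 .$$

*Proof.* Write $\mathbb E=\mathbb E_{k+j}$. Put $Z=\mathsf Dv-(0,G_2/a)$. Then $Z_1=iv$ and $(\mathcal AZ)_2=W$, so $|Z|\approx|SG|$. Moreover,
$$(\mathcal A\mathsf Dv-G)\cdot\overline{\mathsf Dv}=\mathcal AZ\cdot\bar Z+W\bar G_2/a+(cG_2/a-G_1)\bar Z_1 .$$
Taking $\varphi=v$ in (6) therefore gives
$$\|SG\|_2^2\lesssim\int|G|\,(|v|+|W|)\,d\mu.\tag{11}$$

Apply Lemma 2(d) to compact intervals exhausting each cell. On a cell of infinite measure, the means of $v\in L^2$ tend to zero. We get $\|v-\mathbb Ev\|_2\lesssim2^{-j}\|rv'\|_2$. Hence
$$\int|G||v|\lesssim\|G\|_2\big(\|\mathbb E|G|\|_2+2^{-j}\|G\|_2\big).$$

For $I\in\mathcal C_r$, let $I^\circ$ be the union of the cells contained in $I$. Then $\ell(I\setminus I^\circ)\le2^{1-j}r$, that is, $\int_{I\setminus I^\circ}\gamma\le2^{1-j}|I|$.

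Let $N\ge1$ and $I^{\rm b}=(I\setminus I^\circ)\cup(I\cap\{\gamma>N\})$. By (9),
$$\int_{I^{\rm b}}\gamma^2\lesssim\tau^2|I|,\qquad\text{where }\tau^2=N^{2-p_1}+N2^{-j}.$$
Consequently,
$$\int_I\gamma|G|\lesssim N\int_I\mathbb E|G|+\tau|I|^{1/2}\|G\|_{L^2(I)}.$$
Multiply by $\inf_IM_qH$ and sum over $I$. Since $\|M_qH\|_2\lesssim\|G\|_2$, we obtain
$$\int|G||W|\lesssim\|G\|_2\big(N\|\mathbb E|G|\|_2+\tau\|G\|_2\big).$$
Choose $N$ large and then $j$ large. The claim follows from (11) and Young's inequality. ∎

## 4. A commutator estimate

In this section and the next, norms are taken with respect to $\nu$ unless indicated otherwise.

If $\lambda=0$, the index $k$ ranges over $\mathbb Z$. If $\lambda>0$, it ranges over $k\ge k_0$, where $2^{k_0-1}<\sqrt\lambda\le2^{k_0}$. Put $r_k=2^{-k}$.

Fix $\psi_*\in C_c^\infty(B_1)$ whose Fourier transform has no zeros in $\{|\xi|\le2\}$. Put $\psi^{(k)}=\Delta\psi_*$, except that $\psi^{(k_0)}=\psi_*$. Let $Q_k(x)$ be the dyadic cube of side $r_k$ containing $x$, and let $A_k(x,y)=A_{Q_k(x)}(y)$. For $\zeta\in\mathbb R^n$ define
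$$\Psi_k^\zeta h(x,y)=\int\psi^{(k)}(z-\zeta)\,h(x-r_kz,y)\,dz,\qquad E_k^\zeta h=\Psi_k^\zeta(Ah)-A_k\Psi_k^\zeta h .$$
Applying (LP) for each $y$ gives
$$\|(\Psi_k^\zeta h)\|_s+\|(E_k^\zeta h)\|_s\lesssim(1+|\zeta|)^{n+1}\|h\|_s\qquad(1<s<\infty).\tag{12}$$

**Lemma 7.** Suppose $\omega(A;\lambda^{-1/2})\le\delta$. For $j\in\mathbb N$ and $|\zeta|\le R$,
$$\big\|\big(\mathbb E_{k+j}|E_k^\zeta h|\big)_k\big\|_2\le C_{j,R}\,\delta^{1/12}\|h\|_2 .$$

*Proof.* Constants in this proof may depend on $j$ and $R$. A *box of level $l$* is the product of a dyadic cube of side $2^{-l}$ and a cell of level $l$. Let $\widetilde{\mathbb E}_l$ denote $\nu$-averaging on boxes, again zero on boxes of infinite measure.

*Reduction.* On a dyadic cube of side $2^{-k-j}$, the matrix $A_k$ does not depend on $x$. So on that cube $r_k^{|\alpha|}\partial_x^\alpha E_k^\zeta h$ equals the commutator $E_k^{\zeta,\alpha}h$ defined with $\partial^\alpha\psi^{(k)}$ in place of $\psi^{(k)}$. The embedding $W^{n,1}\subset L^\infty$ on cubes gives
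$$\mathbb E_{k+j}|E_k^\zeta h|\lesssim\sum_{|\alpha|\le n}\widetilde{\mathbb E}_{k+j}|E_k^{\zeta,\alpha}h| .$$
Fix $\alpha$, write $E_k=E_k^{\zeta,\alpha}$, and put
$$a_k=\big(\widetilde{\mathbb E}_{k+j}|E_kh|\big)^2,\qquad \Theta h=\Big(\sum_ka_k\Big)^{1/2}.$$
Let $\mathcal M$ be the composition of the maximal operators in $x$ and in $t$. It dominates every $\widetilde{\mathbb E}_l$, so (FS) and (LP) give $\|\Theta h\|_{4/3}\lesssim\|h\|_{4/3}$. Since $\Theta$ is sublinear, Marcinkiewicz interpolation reduces the lemma to
$$\|\Theta h\|_4\lesssim\delta^{1/6}\|h\|_4.\tag{13}$$

*Estimate on one box.* Let $l$ be one of the indices, and let $Q\times D$ be a box of level $l+j$ and of finite measure. Let $B$ be the ball concentric with $Q$ of radius $(R+1+2\sqrt n)2^{-l}$. Put
$$\tilde A=(A-A_B(y))1_B,\qquad \tilde h=h1_B .$$

Cover $B$ by a bounded number of balls of radius $2^{-l-j-1}\le\lambda^{-1/2}$, with neighbouring balls overlapping in a fixed proportion. For neighbours $B',B''$, the hypothesis gives $\int_D|A_{B'}-A_{B''}|\,d\mu\lesssim\delta\mu(D)$. Hence $\operatorname{osc}(A;B\times D)\lesssim\delta$. This chaining takes place in $x$ only, so it needs no doubling of $\mu$. Since $A$ is bounded,
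$$\int_{B\times D}|\tilde A|^6\,d\nu\lesssim\delta\,\nu(B\times D).$$

For $k\ge l$ and $x\in Q$, the value of $E_kh$ does not change if $(A,h)$ is replaced by $(\tilde A,\tilde h)$. For each $y$, (LP), Hölder's inequality and the maximal theorem in $x$ give
$$\sum_{k\ge l}\int_Q|E_kh|^2dx\lesssim\|\tilde A\tilde h\|_{L^2_x}^2+\|M\tilde A\|_{L^6_x}^2\|\tilde h\|_{L^3_x}^2\lesssim\|\tilde A\|_{L^6_x}^2\|\tilde h\|_{L^3_x}^2 .$$
Integrate over $D$. By Jensen's and Hölder's inequalities,
$$\int_{Q\times D}\sum_{k\ge l}a_k\,d\nu\lesssim\delta^{1/3}\int_{Q\times D}(\mathcal M|h|^3)^{2/3}\,d\nu.\tag{14}$$

*Summation.* We use Garsia's argument [Ga]. Let $\Sigma$ be a finite partial sum of the $a_k$. Each $a_l$ is constant on boxes of level $l+j$ and vanishes on those of infinite measure. So (14) gives
$$\int\Sigma^2\le2\sum_l\int a_l\sum_{k\ge l}a_k\lesssim\delta^{1/3}\int\Sigma\,(\mathcal M|h|^3)^{2/3}\lesssim\delta^{1/3}\|\Sigma\|_2\|h\|_4^2 .$$
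The last step uses the boundedness of $\mathcal M$ on $L^{4/3}$. Monotone convergence yields (13). ∎

## 5. Proof of Theorem 1

Put $Du=(i\sqrt\lambda u,\nabla u)$. Replace $A$ by $\operatorname{diag}(1,A)$ and $F$ by $(if,F)$. Then (1) reads $\int(ADu-F)\cdot\overline{D\varphi}\,d\nu=0$. Define
$$U=\mathbf S_AF=\big(i\sqrt\lambda u,\ \nabla_xu,\ (ADu-F)_y\big).$$
We have $Du=N_1U+N_2F$ with bounded matrix functions $N_1,N_2$.

For a dyadic cube $Q$, the function $u$ also solves the problem with matrix $A_Q(y)$ and data $F-(A-A_Q)Du$. The flux is the same in both problems. Therefore
$$U=\mathbf S_{A_Q}\big[F-(A-A_Q)Du\big].\tag{15}$$

**Step 1: the frozen operators.** The Fourier transform in $x$ identifies the range of $D$ with the $L^2(\nu)$ fields that, for almost every $\xi$, have the form $(i\sqrt\lambda z,i\xi z,z')$ with $z\in W^{1,2}(J,\mu)$. When $\lambda=0$, this follows because gradients are exactly the curl-free fields. So the frozen problem splits into one problem for each $\xi$.

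Given $r>0$, put $\eta=r(\sqrt\lambda,\xi)$ and $P_\eta(z_1,z_2)=(z_1\eta,z_2)$. The substitution $z=rv$ turns the problem at frequency $\xi$ into (6), with $\mathcal A=P_\eta^{\mathsf T}A_QP_\eta$ and $G=P_\eta^{\mathsf T}\hat F$. Thus $\mathbf S_{A_Q}$ is the Fourier multiplier with operator-valued symbol
$$\sigma_{Q,r}(\eta)=P_\eta\,S_{\mathcal A}\,P_\eta^{\mathsf T}.$$

For $1/2\le|\eta|\le3$, the matrices $\mathcal A$ are uniformly bounded and elliptic. The one-dimensional analogue of (15) gives
$$\partial_\eta S=-S(\partial_\eta\mathcal A)T,\qquad T=B_1S+B_2 .$$
Hence each $\eta$-derivative of $\sigma_{Q,r}$ is a finite sum of products of bounded multiplication operators and factors $S$. Every product contains at least one factor $S$. Propositions 5 and 6 therefore hold for these derivatives, up to constants. For Proposition 6, apply it to the rightmost factor $S$.

**Step 2: kernels.** Choose smooth real functions $\chi_k$ with $\sum_k\chi_k(r_k\xi)^2=1$ almost everywhere. Here $\chi_k$ is a fixed function supported in $\{1/2\le|\xi|\le2\}$, except that $\chi_{k_0}$ is a fixed function supported in $\{|\xi|\le2\}$. Let $\Delta_k$ be the multiplier $\chi_k(r_k\xi)$.

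For $Q$ of side $r_k$ define
$$\mathcal K_Q(\zeta)=(2\pi)^{-n}\int e^{i\zeta\cdot\xi}\,\frac{\chi_k(\xi)}{\widehat{\psi^{(k)}}(\xi)}\,\sigma_{Q,r_k}(r_k\sqrt\lambda,\xi)\,d\xi .$$
On the support of the integrand, $1/2\le|(r_k\sqrt\lambda,\xi)|\le3$. Fourier inversion gives
$$\Delta_k\mathbf S_{A_Q}=\int\mathcal K_Q(\zeta)\Psi_k^\zeta\,d\zeta.\tag{16}$$

Put $e(\zeta)=(1+|\zeta|)^{-2n-2}$. Integrate by parts in $\xi$, and use Step 1 and Minkowski's inequality. For $q<s<p_1$ and any cubes $Q^k$ of side $r_k$, we obtain the following bounds, with norms taken with respect to $\mu$:
$$\|(\mathcal K_{Q^k}(\zeta)G_k)\|_s\lesssim e(\zeta)\|(G_k)\|_s,\tag{17}$$
$$\|\mathcal K_{Q^k}(\zeta)G\|_2\lesssim e(\zeta)\big(\varepsilon\|G\|_2+C_\varepsilon\|\mathbb E_{k+j}|G|\|_2\big).\tag{18}$$

**Step 3: a parametrix.** Define
$$\mathcal PF=\sum_k\Delta_k\Big[x\mapsto\int\mathcal K_{Q_k(x)}(\zeta)\,\Psi_k^\zeta F(x,\cdot)\,d\zeta\Big].$$
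Define $\mathcal Eh$ by the same formula, with $E_k^\zeta h$ in place of $\Psi_k^\zeta F$.

Apply the dual form of (LP), then (17) for each $x$, and then (12). This shows that $\mathcal P$ and $\mathcal E$ are bounded on $L^s(\nu)$ for $q<s<p_1$, with bounds independent of $\delta$.

Using (15) and (16) on each cube, together with $\sum_k\Delta_k^2=\mathrm{Id}$, we get the following identity in $L^2(\nu)$:
$$U=\mathcal PF-\mathcal E(N_1U+N_2F).\tag{19}$$

**Step 4: the error is small.** For $|\zeta|\le R$ use (18), (12) and Lemma 7. For $|\zeta|>R$ use (17) and (12). This gives
$$\|\mathcal E\|_{L^2\to L^2}\lesssim\varepsilon+R^{-1}+C_\varepsilon C_{j,R}\,\delta^{1/12}.$$
The right side can be made arbitrarily small by choosing first $\varepsilon$ and $R$, and then $\delta$.

Interpolate with the bound at a fixed exponent in $(p,p_1)$. For a suitable $\delta=\delta(n,\kappa,p,K)$, the operator $\mathcal EN_1$ then has norm at most $1/2$ on both $L^2$ and $L^p$. By (19),
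$$U=\sum_{m\ge0}(-\mathcal EN_1)^m(\mathcal P-\mathcal EN_2)F .$$
For $F\in L^2\cap L^p$ this series converges in both spaces. Hence $\|Du\|_p\lesssim\|F\|_p$.

The same bound holds for $A^{\mathsf T}$. Duality gives (3) for $s=p'$, and interpolation gives it for all $s\in[p',p]$. ∎

## 6. Proof of Theorem 2

Constants here depend on $p$, $[\mu]_2$ and the assumed bound in (3).

**Step 1: restriction to one frequency.** For $A=\mathrm{Id}$ and $\lambda=0$, the map $F\mapsto\nabla u$ is a Fourier multiplier in $x$. Its symbol is continuous at every $\xi_0\ne0$.

Apply it to $e^{i\xi_0\cdot x}\chi(\varepsilon x)F_1(y)$ and pair the result with $e^{i\xi_0\cdot x}\chi(\varepsilon x)F_2(y)$. Here $\chi$ is a Gaussian, and $F_1,F_2$ are bounded with compact support in $J$. Multiply by $\varepsilon^n$ and let $\varepsilon\to0$. It follows that the symbol is bounded on $L^p(\mu)$, uniformly in $\xi_0$.

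Take $r=1/|\xi_0|$. We conclude that, for problem (6) with $\mathcal A=\mathrm{Id}$,
$$\|gw\|_p\lesssim\|G\|_p\qquad\text{uniformly in }r>0.\tag{20}$$

**Step 2: a lower bound for $w$.** Let $I\subset J^*$ be a compact interval of length $2m$. Let $0<\tau<1$ and $I'=(1-\tau)I$. Choose
$$G=(0,-1_{I'}),\qquad r^2=\tau^{-2}m\int_Ig^2 .$$
Then $w$ is real, and (7) gives
$$-w_{tt}+\mathsf Vw=h,\qquad\text{where }\mathsf V=g^2/r^2,\quad h=g1_{I'}/r^2 .$$

We claim that $w\ge0$. On a component of $\{w<0\}$, the function $w_t$ is strictly decreasing. At a finite end of the component, $w\to0$, by continuity or by (8). At an infinite end, $w_t\to0$, because $w_t=v/r\in L^2$. In either case the left end forces $w_t<0$ throughout the component, while the right end forces $w_t>0$. So there is no such component.

Let $\mathcal G$ be the Dirichlet Green operator of $-\partial_t^2$ on $I$. Its kernel lies between $0$ and $m/2$, and it is at least $\tau^2m/2$ on $I'\times I'$. The function $z=\mathcal Gh-\mathcal G(\mathsf V\mathcal Gh)$ vanishes on $\partial I$ and satisfies $-z_{tt}+\mathsf Vz\le h$. By the maximum principle, $w\ge z$ on $I$. Since $m\int_I\mathsf V=\tau^2$, we get
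$$w\ge\frac{\tau^2m}4\int h=\frac{\tau^4\ell(I')}{4\int_Ig^2}\qquad\text{on }I'.$$
With (20), this gives
$$\|g\|_{L^p(I')}\,\ell(I')\lesssim\tau^{-4}|I'|^{1/p}\int_Ig^2.\tag{21}$$

**Step 3: iteration.** Fix $I_0$ with $\overline{2I_0}\subset J^*$. Put
$$L(a)=\ell(aI_0),\qquad \Gamma=|I_0|^{1-1/p}\|g\|_{L^p(I_0)}.$$
For $1\le a<b\le2$, take $I'=aI_0$ and $I=\frac{a+b}2I_0$. Then $\tau\ge(b-a)/4$. Since $[\mu]_2<\infty$, inequality (4) with exponent $2$ on $bI_0$ gives
$$\int_Ig^2\lesssim(b-a)^{-2}|I_0|^{-1}L(b)^2 .$$
Hence (21) implies $\Gamma L(a)\lesssim(b-a)^{-6}L(b)^2$.

With $b_i=1+2^{-i}$, this reads
$$L(b_i)\ge c\,8^{-i}\,\Gamma^{1/2}L(b_{i+1})^{1/2}\qquad(i\ge0).$$
Iterate, using $L(b_i)\ge L(1)>0$. We obtain $L(2)\gtrsim\Gamma$. This is (5), so $[\mu]_p<\infty$ by Lemma 2(a). ∎

## 7. Proof of Theorem 3

Normalize $\nu(Q_2)=1$. If $f_0\ne0$, the hypothesis $f_0/\mu\in L^p(\nu)$ implies $1/\mu\in L^1(0,2)$. So traces exist, and
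$$\int f_0\,\varphi(x,0)\,dx=-\int(f_0/\mu)\,\partial_y\varphi\,d\nu .$$
We may therefore absorb $f_0$ into $F$ and assume $f_0=0$.

**Sobolev inequality.** Let $1\le b\le2$, and give $Q_b$ the metric $\max(|x-x'|,|y-y'|)$. Its balls are products of convex sets and intervals, and $\nu$ is doubling. The Poincaré inequality in $x$ and Lemma 1(a) in $y$ give a $(1,p')$-Poincaré inequality on each ball.

Doubling and a Poincaré inequality imply a Sobolev inequality [HK, Theorem 5.1]. Precisely, there is $N=N(n,p,K)$ such that
$$\|z-z_{Q_b}\|_{L^s(Q_b,\nu)}\lesssim\|\nabla z\|_{L^{s_0}(Q_b,\nu)}\tag{22}$$
whenever $p'\le s_0\le s\le p$ and $1/s_0-1/s\le1/N$. Here $z_{Q_b}$ is the $\nu$-mean of $z$.

**Extension of the coefficients.** Fix $b_0\in(a,2)$. Choose $\theta\in C_c^\infty(B_2)$ with $0\le\theta\le1$ and $\theta=1$ on $B_{b_0}$. On $\mathbb R^n\times J$ put
$$A^\sharp=\theta(x)A+(1-\theta(x))\mathrm{Id}.$$
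For small $\rho$ we have $\omega(A^\sharp;\rho)\le2\delta+C\rho$. So, if $\delta$ is small, Theorem 1 applies to $(A^\sharp)^{\mathsf T}$ with some fixed $\lambda=\lambda(n,\kappa,p,K,R_0,a)\ge1$.

**Gain of integrability.** Let $1\le b'<b\le b_0$ and $2\le s_0<s\le p$, with $1/s_0-1/s\le1/N$. Suppose $\nabla u\in L^{s_0}(Q_b,\nu)$. Subtract from $u$ its mean over $Q_b$. By (22),
$$\|u\|_{L^s(Q_b,\nu)}\lesssim\|\nabla u\|_{L^{s_0}(Q_b,\nu)}.$$

Let $H$ be a bounded vector field supported in $Q_{b'}$. Let $z$ solve (1) with matrix $(A^\sharp)^{\mathsf T}$ and data $F=H$, $f=0$. Theorem 1 at the exponent $s'$, together with (22), gives
$$\|\nabla z\|_{L^{s'}(\nu)}+\|z\|_{L^{s_0'}(Q_b,\nu)}\lesssim\|H\|_{L^{s'}(\nu)}.$$

Choose a smooth cutoff $\chi$ that equals $1$ on $Q_{b'}$ and vanishes near the top and lateral boundary of $Q_b$. Test the equation for $z$ with $\chi u$, and the equation for $u$ with $\chi z$. This yields
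$$\int H\cdot\nabla u\,d\nu=\int\big(F\cdot\nabla(\chi z)-zA\nabla u\cdot\nabla\chi+uA\nabla\chi\cdot\nabla z+\lambda\chi uz\big)\,d\nu .$$
By Hölder's inequality and duality,
$$\|\nabla u\|_{L^s(Q_{b'},\nu)}\lesssim\|\nabla u\|_{L^{s_0}(Q_b,\nu)}+\|F\|_{L^p(Q_2,\nu)} .$$
Finitely many such steps lead from the exponent $2$ on $Q_{b_0}$ to the exponent $p$ on $Q_a$. ∎
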